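\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}

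\title[The ubiquity of far-flung Gorenstein rings]{The ubiquity of far-flung Gorenstein rings among curve singularities and numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve singularity is far-flung Gorenstein if the trace of its canonical module has the smallest possible value, the conductor. We show that this extreme behaviour is common. In any singularity of dimension at least four with integral tangent cone, a curve with $s$ general smooth branches is far-flung Gorenstein for a set of $s$ of density one. We find the threshold for this property, and the number of exceptional $s$, asymptotically. We also prove that a positive proportion of the numerical semigroups of large genus are far-flung Gorenstein, and that the length of the canonical trace modulo the conductor has a limit distribution.
\end{abstract}

\maketitle

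\section{Introduction}\label{sec1}

Let $(R,\fkm)$ be a reduced complete local ring of dimension one, with normalization $\ol R$, conductor $\fkc=R:\ol R$ and canonical module $\omega_R$. The \emph{canonical trace} $\tr(\omega_R)$ is the sum of the images of all homomorphisms $\omega_R\to R$. It satisfies
\[
\fkc\subseteq \tr(\omega_R)\subseteq R .
\]
At the upper end lie the Gorenstein rings and the nearly Gorenstein rings of Herzog, Hibi and Stamate \cite{HHS}, for which $\tr(\omega_R)\supseteq\fkm$. Herzog, Kumashiro and Stamate \cite{HKS} called $R$ \emph{far-flung Gorenstein} if $\tr(\omega_R)=\fkc$. They characterized this property by the square of a canonical ideal, and deduced the bound $\mathrm e(R)\le\binom{\mathrm r(R)+1}{2}$ for the multiplicity in terms of the Cohen--Macaulay type. Later work classifies the far-flung Gorenstein semigroup rings of type four \cite{Gr}, treats the sharpness of the bound for semigroups \cite{Su}, and relates the property to other invariants \cite{Es,MM}.

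These results do not say where in the above range the canonical trace of a typical ring lies. In this paper we answer that question for two natural notions of a typical ring. In both cases the trace is at, or very near, the lower end.

To describe the first result, let $k$ be an algebraically closed field and $S$ a complete Noetherian local $k$-algebra with residue field $k$. Suppose that $A=\gr(S)$ is a domain, and put $Y=\Proj A$, $n=\dim Y$ and $h(j)=\dim_kA_j$. The basic case is $S=k[[x_0,\dots,x_n]]$. Let $R$ be a curve in $S$ consisting of $s$ smooth branches whose tangent directions are general points of $Y$. Define $d$ and $\rho$ by
\[
h(d-1)<s\le h(d),\qquad \rho=s-h(d-1).
\]
Then $\mathrm e(R)=s$ and $\fkc=\fkm^d$. The number $\rho\le \mathrm r(R)$ counts the generators of $\omega_R$ of lowest order, and is the analogue of the reduced type studied in \cite{MM}. The argument of \cite{HKS} shows that $s\le\binom{\rho+1}{2}$ is necessary for $R$ to be far-flung Gorenstein.

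Our main result (Theorem \ref{main}) says that for $n\ge3$ this is asymptotically the only obstruction. For each $\epsilon>0$ and all large $s$,
\[
s\le(1-\epsilon)\binom{\rho+1}{2}\quad\Longrightarrow\quad \tr(\omega_R)=\fkc .
\]
Consequently the number of $s\le x$ for which $R$ is not far-flung Gorenstein is asymptotic to an explicit multiple of $x^{1/2+1/n}$. Even for those $s$ we have $\fkm^d\subseteq\tr(\omega_R)\subseteq\fkm^{d-2}$ once $s$ is large. The result holds in every characteristic, and it fails for $n=2$ (Example \ref{plane}). We do not determine the threshold exactly; see Questions \ref{quest}.

The second result (Theorem \ref{semi}) concerns numerical semigroup rings, ordered by genus. The length of $\tr(\omega_R)/\fkc$ has a limit distribution, and the proportion of far-flung Gorenstein rings tends to a constant strictly between $0$ and $1$.

The main theorem is a statement about quadrics through the Gale transform of general points on a variety; see \cite{EP} for the relation of this transform to the canonical module. The corresponding statement for unconstrained configurations is known from the study of squares of linear codes \cite{CCMZ}. The Gale transforms that occur here are very special, since they have only $O(s)$ moduli. We handle them by an induction in the spirit of Hirschowitz's m\'ethode d'Horace \cite{Hi}, applied to the lattice points of an Okounkov body \cite{LM}. Cutting sets of monomials by hyperplanes is a familiar device in interpolation problems, see for instance \cite{Du}.

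Section \ref{sec2} reduces the main theorem to linear algebra. Section \ref{sec3} contains the inductive step, and Section \ref{sec4} carries out the induction for convex bodies. The main theorem is proved in Section \ref{sec5}. Section \ref{sec6} treats numerical semigroups.

Throughout, $I:J$ is the colon of fractional ideals in the total ring of fractions, and $\ell$ denotes length. The space $k^s$ is a ring under coordinatewise multiplication. For a subspace $V\subseteq k^s$, we write $V^2$ for the span of all products of two elements of $V$, and $V^\perp$ for the orthogonal space under the standard bilinear form.

\section{Curves with smooth branches and their canonical traces}\label{sec2}

Part (i) of the following lemma is contained in \cite[Theorem 2.5]{HKS} when $\ol R$ is local. The same argument works in general, and we recall it.

\begin{lemma}\label{square}
Let $C$ be a fractional canonical ideal with $R\subseteq C\subseteq\ol R$. Then $R:C=C:C^2$ and $\fkc=C:\ol R$. Moreover:
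\begin{enumerate}[{\rm (i)}]
\item $R$ is far-flung Gorenstein if and only if $C^2=\ol R$.
\item If $a\ol R\subseteq C^2$ for a non-zerodivisor $a\in\ol R$, then $\tr(\omega_R)\subseteq a^{-1}\fkc$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that $C:C=R$ and $C:(C:I)=I$ for all fractional ideals $I$ (\cite{HK}). The first equality gives $R:C=C:C^2$ and $\fkc=C:C\ol R=C:\ol R$. Also
\[
\tr(\omega_R)=(R:C)C\supseteq R:C\supseteq\fkc .
\]
If $a\ol R\subseteq C^2$, then $R:C\subseteq a^{-1}\fkc$. As $a^{-1}\fkc$ is an $\ol R$-module, (ii) follows. The case $a=1$ gives one direction of (i). Conversely, if $\tr(\omega_R)=\fkc$, then $C:C^2=C:\ol R$, and hence $C^2=\ol R$.
\end{proof}

Let $S$, $A$, $Y$ and $h$ be as in the introduction, with $n\ge1$. A \emph{smooth branch} is a prime ideal $P$ of $S$ such that $S/P$ is a discrete valuation ring. The surjection $A\to\gr(S/P)$ defines a point of $Y$, the \emph{tangent direction} of the branch.

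Fix $s\ge2$ smooth branches $P_1,\dots,P_s$ with distinct tangent directions $p_1,\dots,p_s$, and put
\[
R=S/(P_1\cap\dots\cap P_s).
\]
Choose $t$ in the maximal ideal of $S$ whose class in $A_1$, also written $t$, vanishes at no $p_i$. With $T=k[[t]]$ we have $S/P_i=T$ and $\ol R=T^s$. Set
\[
V_j=\Bigl\{\bigl((f/t^j)(p_1),\dots,(f/t^j)(p_s)\bigr): f\in A_j\Bigr\}\subseteq k^s .
\]
These spaces increase with $j$. Define $d$ by $h(d-1)<s\le h(d)$.

We call the points \emph{uniform} if, for each $j\le d$, any $\min\{h(j),s\}$ of them impose independent conditions on $A_j$. As $Y$ is irreducible, this holds on a dense open subset of $Y^s$. The description of the conductor in the next proposition goes back to Orecchia \cite{Or}.

\begin{proposition}\label{reduce}
Suppose that $p_1,\dots,p_s$ are uniform. Then:
\begin{enumerate}[{\rm (i)}]
\item $\fkc=\fkm^d$.
\item $R$ is far-flung Gorenstein if and only if $(V_{d-1}^\perp)^2=k^s$.
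\item If $d\ge2$ and $(V_{d-2}^\perp)^2=k^s$, then $\tr(\omega_R)\subseteq\fkm^{d-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of the map $\fkm^j/\fkm^{j+1}\to t^j\ol R/t^{j+1}\ol R=k^s$ is $V_j$, which has dimension $\min\{h(j),s\}$. The source is a quotient of $A_j$. It is also a quotient of $\fkm^j/t\fkm^j$, which has dimension $s$. Hence the map is injective for all $j$, and
\begin{equation}\label{filt}
\fkm^j=R\cap t^j\ol R .
\end{equation}

Choose a basis $v_1,\dots,v_s$ of $k^s$ and integers $0\le e_i\le d$ such that each $V_j$ is spanned by the $v_i$ with $e_i\le j$. Lift $v_i$ to $b_i\in\fkm^{e_i}$. The initial forms of the $b_i$ generate $\gr(R)$ over $k[t]$, so the $b_i$ are a $T$-basis of $R$. The elements $t^{-e_i}b_i$ are a $T$-basis of $\ol R$. Let $c_1,\dots,c_s$ be the basis of $\ol R$ dual to this one under the form $\Tr(xy)$, where $\Tr$ is the sum of the coordinates. Then
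\[
\omega=\{x:\Tr(xR)\subseteq T\}=\bigoplus_iT\,t^{-e_i}c_i
\]
is isomorphic to $\Hom_T(R,T)$, and so it is a canonical module. Put $C=t^d\omega\subseteq\ol R$. Modulo $t$, the $c_i$ with $e_i>j$ form a basis of $V_j^\perp$. In particular the image of $C$ in $\ol R/t\ol R$ is $V_{d-1}^\perp$.

By uniformity, any $h(d-1)+1$ of the coordinates support a vector of $V_{d-1}^\perp$ which is nonzero at all of them. Since $k$ is infinite, $V_{d-1}^\perp$ contains a unit of $k^s$. Thus $C$ contains a unit $u$ of $\ol R$, and Lemma \ref{square} applies to $u^{-1}C$. We obtain
\[
\fkc=C:\ol R=t^d(\omega:\ol R)=t^d\ol R ,
\]
which equals $\fkm^d$ by \eqref{filt}. This proves (i). By Nakayama's lemma over $T$, we have $C^2=\ol R$ if and only if $(V_{d-1}^\perp)^2=k^s$. This proves (ii).

Finally, $C$ contains $tc_i$ whenever $e_i>d-2$. Under the hypothesis of (iii), Nakayama's lemma therefore gives $t^2\ol R\subseteq C^2$. Hence $\tr(\omega_R)\subseteq R\cap t^{d-2}\ol R=\fkm^{d-2}$.
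\end{proof}

\section{Squares of spaces of linear relations}\label{sec3}

For a tuple $z=(z_1,\dots,z_s)$ of vectors in $k^N$, let
\[
G(z)=\Bigl\{u\in k^s:\sum_iu_iz_i=0\Bigr\}.
\]
We call $z$ \emph{full} if the $z_i$ span $k^N$ and $G(z)^2=k^s$. The same definition makes sense over any extension field of $k$.

Fullness is preserved by a change of basis in $k^N$ and by multiplying the $z_i$ by nonzero scalars. Over the $N\times s$ matrices of rank $N$, the spaces $G(z)$ form a subbundle of the trivial bundle of rank $s$. Hence the full tuples are the points of an open subscheme of the space of matrices.

\begin{definition}
Let $Z\subseteq k^N$ be an irreducible closed cone spanning $k^N$. We denote by $\sigma(Z)$ the least $\rho\ge0$ for which $Z^{N+\rho}$ contains a full tuple, or $\infty$ if there is none. For $N=0$ we have $\sigma(Z)=0$.
\end{definition}

\begin{lemma}\label{basic}
If $\rho\ge\sigma(Z)$, then a general tuple in $Z^{N+\rho}$ is full. If $\sigma(Z)$ is finite, then $N\le\binom{\sigma(Z)}{2}$.
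\end{lemma}

\begin{proof}
Append any vector to a full tuple $z$. The new space of relations contains $G(z)\times0$ and a vector with last coordinate $1$, so the new tuple is full. The first claim now follows from openness and the irreducibility of $Z^{N+\rho}$. For a full tuple of length $N+\rho$ we have $\dim G(z)=\rho$, whence $N+\rho\le\binom{\rho+1}2$.
\end{proof}

The following is the inductive step on which the main theorem rests.

\begin{lemma}\label{peel}
Let $Z_1\subseteq Z$ be an irreducible closed subcone whose span $W$ has dimension $\lambda\ge1$. Let $Z'$ be the closure of the image of $Z$ in $k^N/W$. Then
\[
\sigma(Z)\le1+\max\{\lambda,\sigma(Z')\}.
\]
\end{lemma}

\begin{proof}
We may assume that the right hand side is a finite number $\rho$. Put $s'=N-\lambda+\rho-1$, so that $s'\ge N$. Choose a general tuple $y\in Z^{s'}$. It spans $k^N$. Its image $\ol y$ in $(Z')^{s'}$ is full by Lemma \ref{basic}, because $\rho-1\ge\sigma(Z')$.

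Choose also a general tuple $z\in Z_1^{\lambda+1}$. Any $\lambda$ of its entries form a basis of $W$. So there is $u\in G(z)$ with all coordinates nonzero.

The tuple $(z,y)$ has length $N+\rho$. Let $G\subseteq k^{\lambda+1}\times k^{s'}$ be its space of relations. Since $y$ spans $k^N$, the projection $G\to k^{\lambda+1}$ is surjective. As $(u,0)\in G$, it follows that
\[
G^2\supseteq(u,0)\,G=k^{\lambda+1}\times0 .
\]
Since $z$ spans $W$, the image of $G$ in $k^{s'}$ is $G(\ol y)$. Therefore $G^2$ maps onto $G(\ol y)^2=k^{s'}$, and $(z,y)$ is full.
\end{proof}

For a finite set $\cA\subseteq\ZZ^n$, let $Z_\cA\subseteq k^\cA$ be the closure of the set of vectors $(c\,\xi^\alpha)_{\alpha\in\cA}$ with $c\in k^*$ and $\xi\in(k^*)^n$. This is an irreducible cone, and it spans $k^\cA$ by the independence of characters. We write $\sigma(\cA)=\sigma(Z_\cA)$. A \emph{face} of $\cA$ is the empty set, or the subset on which some linear form with integer coefficients takes its minimum.

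\begin{corollary}\label{faces}
Let $\cA=\cF_1\sqcup\dots\sqcup\cF_J$, where each $\cF_l$ is a face of $\cF_l\sqcup\dots\sqcup\cF_J$. Then
\[
\sigma(\cA)\le\max_{1\le l\le J}\bigl(l+|\cF_l|\bigr).
\]
In particular $\sigma(\cA)$ is always finite.
\end{corollary}

\begin{proof}
Let $\cF$ be the face on which $f(\alpha)=\sum f_i\alpha_i$ takes its minimum $\mu$. Replace $\xi_i$ by $\tau^{f_i}\xi_i$ and $c$ by $\tau^{-\mu}c$, and let $\tau$ tend to $0$. This shows that $Z_\cF\times0\subseteq Z_\cA$. The image of $Z_\cA$ in $k^\cA/k^\cF$ is dense in $Z_{\cA\setminus\cF}$. Lemma \ref{peel} gives
\[
\sigma(\cA)\le1+\max\{|\cF|,\sigma(\cA\setminus\cF)\},
\]
and this also holds for $\cF=\emptyset$. Now use induction on $J$. For the last claim, note that every nonempty finite set has a face with one element.
\end{proof}

\section{Lattice points in convex bodies}\label{sec4}

Corollary \ref{faces} would attain the lower bound of Lemma \ref{basic} if the faces had the sizes $\rho-1,\rho-2,\dots,1$. In dimension at least three we can come close to this, by using hyperplanes which are almost parallel and whose lattice points are sparse.

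\begin{theorem}\label{convex}
Let $n\ge3$, and let $\Delta\subseteq\RR^n$ be a compact convex set with nonempty interior. For any sets $\cA_j\subseteq j\Delta\cap\ZZ^n$ we have
\[
\limsup_{j\to\infty}\frac{\sigma(\cA_j)}{j^{n/2}}\le\sqrt{2\vol\Delta}.
\]
\end{theorem}

\begin{proof}
We first cut $\Delta$ into slices. Divide the range of $x_1$ on $\Delta$ into $M$ intervals of equal length $\eta$, with endpoints $a_0<\dots<a_M$. For $1\le i\le M$, let $D_i\subseteq\RR^{n-1}$ be the projection of
\[
\Delta\cap\{a_{i-1}\le x_1\le a_i+\eta\}
\]
to the coordinates $x_2,\dots,x_n$. Put $w_i=\vol D_i>0$ and $v_i=\eta w_i$. The cylinders $[a_{i-1},a_i]\times D_i$ have disjoint interiors and lie within distance $2\eta$ of $\Delta$. Therefore
\begin{equation}\label{slices}
\limsup_{M\to\infty}\sum_{i=1}^Mv_i\le\vol\Delta
\qquad\text{and}\qquad
\lim_{M\to\infty}\max_iv_i=0 .
\end{equation}
Now fix $M$, and set $\lambda_i=\sqrt{2(v_i+\dots+v_M)}$ and $\lambda_{M+1}=0$. The asymptotic notation below refers to $j\to\infty$.

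Next we choose a linear form for each slice. Put
\[
B=\bigl\lfloor j^{(n-2)/(2n-2)}\bigr\rfloor,\qquad
B_i=\Bigl\lceil\frac{w_i}{\lambda_i}B\Bigr\rceil,\qquad
L_i=B^{n-2}B_i .
\]
Since $n\ge3$, we have $B\to\infty$. Also $B=o(j)$ and $L_i\sim(w_i/\lambda_i)\,j^{n/2-1}$. Define
\[
f_i(x)=L_ix_1+B^{n-2}x_2+\dots+Bx_{n-1}+x_n .
\]
There is $\delta=O(j/B)=o(j)$ such that
\begin{equation}\label{tilt}
|f_i(x)/L_i-x_1|\le\delta\qquad\text{for all $x\in j\Delta$ and all $i$.}
\end{equation}

We remove the points of $\cA_j$ in $M$ stages. In stage $i$, let $c$ run in increasing order through the integers with
\[
L_i(ja_{i-1}-\delta)\le c\le L_i(ja_i+\delta),
\]
and at each step remove the remaining points with $f_i(x)=c$.

We claim that before stage $i$ all remaining points satisfy $x_1\ge ja_{i-1}$. This is clear for $i=1$. If it holds for $i$, then by \eqref{tilt} these points satisfy $f_i(x)\ge L_i(ja_{i-1}-\delta)$. So each step of stage $i$ removes a face of the remaining set. The points which survive this stage satisfy $f_i(x)>L_i(ja_i+\delta)$, and hence $x_1>ja_i$. This proves the claim, and shows that nothing survives stage $M$. The number of steps in stage $i$ is
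\begin{equation}\label{steps}
(1+o(1))L_i\,j\eta=\Bigl(\frac{v_i}{\lambda_i}+o(1)\Bigr)j^{n/2}.
\end{equation}

It remains to bound the size of a face removed in stage $i$. Its points satisfy $ja_{i-1}\le x_1\le ja_i+2\delta$. For large $j$ their projections to $\RR^{n-1}$ therefore lie in $jD_i$. The projection is injective on $\{f_i=c\}$, and it maps the lattice points of this hyperplane to a coset of
\[
\Lambda_i=\{(x_2,\dots,x_n)\in\ZZ^{n-1}:B^{n-2}x_2+\dots+x_n\equiv0\bmod L_i\}.
\]
This lattice has index $L_i$ in $\ZZ^{n-1}$. In terms of the unit vectors $\mathbf e_2,\dots,\mathbf e_n$, it contains
\[
B_i\mathbf e_2,\quad \mathbf e_2-B\mathbf e_3,\quad\dots,\quad \mathbf e_{n-1}-B\mathbf e_n .
\]
These vectors have determinant $\pm L_i$, so they form a basis of $\Lambda_i$. The parallelepiped $\Pi$ which they span has diameter $O(B)=o(j)$. Hence the number of points of the face is at most
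\begin{equation}\label{size}
\frac{\vol(jD_i+\Pi)}{L_i}=\frac{(w_i+o(1))j^{n-1}}{L_i}=(\lambda_i+o(1))j^{n/2},
\end{equation}
uniformly in $c$.

Corollary \ref{faces}, together with \eqref{steps} and \eqref{size}, gives
\[
\limsup_{j\to\infty}\frac{\sigma(\cA_j)}{j^{n/2}}
\le\max_{1\le i\le M}\Bigl(\lambda_i+\sum_{l=1}^i\frac{v_l}{\lambda_l}\Bigr).
\]
Since $\lambda_l-\lambda_{l+1}=2v_l/(\lambda_l+\lambda_{l+1})\ge v_l/\lambda_l$, the expression in parentheses is at most
\[
\lambda_1+\lambda_i-\lambda_{i+1}\le\lambda_1+\sqrt{2v_i}.
\]
Letting $M\to\infty$ and using \eqref{slices} completes the proof.
\end{proof}

\section{The threshold for the far-flung Gorenstein property}\label{sec5}

We return to the setting of Section \ref{sec2}. Let $Z_j\subseteq\Hom_k(A_j,k)$ be the irreducible cone formed by the scalar multiples of the evaluations at points of $Y$. It spans $\Hom_k(A_j,k)$, since $A$ is a domain. Put $\sigma_j=\sigma(Z_j)$.

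\begin{proposition}\label{asym}
All $\sigma_j$ are finite. If $n\ge3$, then $\sigma_j\sim\sqrt{2h(j)}$ as $j\to\infty$.
\end{proposition}

\begin{proof}
Whether an open subscheme is empty does not change under field extension, so we may assume that $k$ is uncountable. Choose a smooth point $y\in Y$, a form $t\in A_1$ with $t(y)\ne0$, and regular parameters $x_1,\dots,x_n$ at $y$. For $0\ne f\in A_j$, let $\nu(f)\in\NN_0^n$ be the lexicographically smallest exponent in the expansion of $f/t^j$ in $k[[x_1,\dots,x_n]]$. The set $\cA_j$ of these exponents has $h(j)$ elements.

The map $\nu$ is the valuation attached to the flag defined near $y$ by $x_1=\dots=x_i=0$ for $1\le i\le n$. By \cite[Theorem A and Sections 1--2]{LM}, the Okounkov body $\Delta$ of $\mathcal O_Y(1)$ for this flag is a compact convex set with
\[
\cA_j\subseteq j\Delta\qquad\text{and}\qquad\vol\Delta=\frac{\deg Y}{n!}=\lim_{j\to\infty}\frac{h(j)}{j^n}.
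\]

We show that $\sigma_j\le\sigma(\cA_j)$. Choose a basis $(f_\alpha)_{\alpha\in\cA_j}$ of $A_j/t^j$ such that $f_\alpha$ is $x^\alpha$ plus lexicographically larger terms. Let $D$ bound all coordinates of all $\alpha\in\cA_j$, and put $w_i=(D+2)^{n-i}$. Then $w\cdot\beta>w\cdot\alpha$ whenever $\alpha\in\cA_j$ and $\beta\in\NN_0^n$ is lexicographically larger than $\alpha$.

Let $s=h(j)+\sigma(\cA_j)$. By openness and invariance under scaling, there are $\xi_1,\dots,\xi_s\in(k^*)^n$ such that the columns of the matrix $(\xi_b^\alpha)_{\alpha,b}$ form a full tuple. The substitution $x_i\mapsto\tau^{w_i}\xi_{b,i}$ defines a $k((\tau))$-valued point $y_b$ of $Y$. The matrix
\[
\bigl(\tau^{-w\cdot\alpha}f_\alpha(y_b)\bigr)_{\alpha,b}
\]
has entries in $k[[\tau]]$ and reduces to $(\xi_b^\alpha)$. By openness its columns form a full tuple over $k((\tau))$. The same is then true of $(f_\alpha(y_b))$. So the open subset of $Y^s$ which gives full tuples in $Z_j$ is nonempty, as required.

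Thus $\sigma_j$ is finite. For $n\ge3$, Theorem \ref{convex} yields $\sigma_j\le(1+o(1))\sqrt{2h(j)}$, while $\sigma_j\ge\sqrt{2h(j)}$ by Lemma \ref{basic}.
\end{proof}

\begin{theorem}\label{main}
Suppose that $n\ge3$. For every $s\ge2$ there is a dense open set $U_s\subseteq Y^s$ such that the following hold for all curves $R$ in $S$ consisting of $s$ smooth branches with tangent directions in $U_s$. Here $h(d-1)<s\le h(d)$ and $\rho=s-h(d-1)$.
\begin{enumerate}[{\rm (i)}]
\item $R$ is far-flung Gorenstein if and only if $\rho\ge\sigma_{d-1}$.
\item If $s>\binom{\rho+1}2$, then $R$ is not far-flung Gorenstein. For each $\epsilon>0$, if $s$ is large enough and $s\le(1-\epsilon)\binom{\rho+1}2$, then $R$ is far-flung Gorenstein.
\item For all large $s$ we have $\fkm^d\subseteq\tr(\omega_R)\subseteq\fkm^{d-2}$.
\item As $x\to\infty$, the number of $s\le x$ for which $R$ is not far-flung Gorenstein is asymptotic to
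\[
\frac{2\sqrt2}{n+2}\Bigl(\frac{n!}{\deg Y}\Bigr)^{1/n}x^{\frac12+\frac1n}.
\]
\end{enumerate}
In particular, $R$ is far-flung Gorenstein for a set of $s$ of density one, and it is nearly Gorenstein for only finitely many $s$.
\end{theorem}

\begin{proof}
The space $V_j^\perp$ of Section \ref{sec2} is the space of relations among the evaluations at $p_1,\dots,p_s$ in $Z_j$. Let $U_s$ consist of the uniform tuples which give a full tuple in $Z_j$ for every $j<d$ with $s-h(j)\ge\sigma_j$. This set is open and dense by Lemma \ref{basic}. Assertion (i) follows from Proposition \ref{reduce}(ii) and the definition of $\sigma_{d-1}$.

The first part of (ii) holds because $\dim V_{d-1}^\perp=\rho$. If $s\le(1-\epsilon)\binom{\rho+1}2$, then $\rho+1\ge\sqrt{2h(d-1)/(1-\epsilon)}$. For large $s$ this implies $\rho\ge\sigma_{d-1}$, by Proposition \ref{asym}.

Put $a=\deg Y/n!$. We have $h(j+1)-h(j)\sim na\,j^{n-1}$ and $\sigma_j\sim\sqrt{2a}\,j^{n/2}$. Since $n\ge3$, it follows that
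\begin{equation}\label{room}
\sigma_j\le h(j+1)-h(j)\qquad\text{for all large $j$.}
\end{equation}
So $s-h(d-2)\ge\sigma_{d-2}$ for large $s$, and (iii) follows from Proposition \ref{reduce}.

By (i) and \eqref{room}, for large $j$ exactly $\sigma_j-1$ of the integers $s$ with $h(j)<s\le h(j+1)$ are exceptional. With $J=(x/a)^{1/n}$, the number of exceptional $s\le x$ is thus asymptotic to
\[
\sum_{j\le J}\sqrt{2a}\,j^{n/2}\sim\frac{2\sqrt{2a}}{n+2}J^{n/2+1}.
\]
This is (iv). The final assertions follow from (iv) and (iii).
\end{proof}

The proof of part (i) does not use the hypothesis $n\ge3$. In the next two cases it gives an exact answer.

\begin{example}\label{plane}
Let $S=k[[x_0,x_1,x_2]]$. Then $Z_j=Z_\cA$ for $\cA=\{\alpha\in\NN_0^2:\alpha_1+\alpha_2\le j\}$. Removing the rows of $\cA$, which have the lengths $j+1,j,\dots,1$, shows that $\sigma_j\le j+2$. Equality holds by Lemma \ref{basic}. Thus $\sigma_{d-1}=h(d)-h(d-1)$. A curve with $s$ general smooth branches in three-space is therefore far-flung Gorenstein if and only if $s=\binom{d+2}2$ for some $d$. These $s$ have density zero, so Theorem \ref{main} does not extend to $n=2$.
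\end{example}

\begin{example}\label{linear}
Let $S=k[[x_0,\dots,x_n]]$ and $n+1<s\le\binom{n+2}2$, so that $d=2$. Here $Z_1=k^{n+1}$, and Lemma \ref{peel} applies to subspaces of any dimension. Hence $\sigma_1$ is the least $\rho$ with $\binom\rho2\ge n+1$. So $R$ is far-flung Gorenstein if and only if $s\le\binom{\rho+1}2$.
\end{example}

\begin{questions}\label{quest}
\begin{enumerate}[{\rm (i)}]
\item Let $n\ge3$. Is $\sigma_j$ the least $\rho$ with $\binom\rho2\ge h(j)$ for all large $j$? Equivalently, can one take $\epsilon=0$ in Theorem \ref{main}(ii)?
\item Does Theorem \ref{main} have an analogue for a single general branch of multiplicity $s$?
\end{enumerate}
\end{questions}

\section{Numerical semigroup rings of large genus}\label{sec6}

Let $H$ be a numerical semigroup with multiplicity $e$, Frobenius number $F$ and genus $g=|\NN_0\setminus H|$. Let $R=k[[H]]$, where $k$ is now any field. We put
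\[
\varepsilon(H)=\ell(\tr(\omega_R)/\fkc),
\]
so that $R$ is far-flung Gorenstein exactly when $\varepsilon(H)=0$. Let $n_g$ be the number of numerical semigroups of genus $g$.

\begin{theorem}\label{semi}
For every $j\ge0$ the limit
\[
\gamma_j=\lim_{g\to\infty}\frac{\#\{H\text{ of genus }g:\varepsilon(H)=j\}}{n_g}
\]
exists. Moreover $\sum_j\gamma_j=1$ and $0<\gamma_0<1$.
\end{theorem}

We need two known results. Let $\varphi=(1+\sqrt5)/2$.

\begin{fact}\label{known}
\begin{enumerate}[{\rm (i)}]
\item (\cite[Theorem 1]{Zhai}) The sequence $n_g\varphi^{-g}$ has a finite positive limit.
\item (\cite[Theorem 8]{Si}; see also \cite[Section 1]{KS}) For every $\eta>0$ there is $M$ such that, for every $g$, fewer than $\eta n_g$ semigroups of genus $g$ satisfy $|F-2e|>M$.
\end{enumerate}
\end{fact}

The set $\Omega=\{x\in\ZZ:F-x\notin H\}$ is the set of exponents of a canonical ideal $C$ with $R\subseteq C\subseteq\ol R$. Put $E=\NN_0\setminus(\Omega+\Omega)$.

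\begin{lemma}\label{excess}
We have $\varepsilon(H)=\#\{y-x:y\in E,\ x\in\Omega,\ x\le y\}$. In particular, if $E\subseteq[0,L]$, then $\varepsilon(H)$ is determined by $\Omega\cap[0,L]$.
\end{lemma}

\begin{proof}
The exponents of $R:C=C:C^2$ are the integers $F-y$ with $y\notin\Omega+\Omega$. So the exponents of $(R:C)C$ which are at most $F$ are the numbers $F-y+x$ with $y\in E$, $x\in\Omega$ and $x\le y$. The exponents of $\fkc$ are the integers greater than $F$.
\end{proof}

The proof of the theorem uses Zhao's description of semigroups with $F<3e$ \cite{Zhao}, and the standard way of estimating the sums missed by a random set, as in \cite{MO}.

\begin{proof}[Proof of Theorem \ref{semi}]
Fix $M\ge1$, and consider the semigroups with $|F-2e|\le M$. For large $g$ they all have $e>3M$. The \emph{pattern} of such a semigroup is $\pi=(q,P,Q)$, where
\[
q=F-2e,\quad P=\{0\le x\le M:e+x\in H\},\quad Q=\{0\le x\le M:F-x\in H\}.
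\]
There are finitely many patterns.

\emph{Step 1: counting the semigroups with a given pattern.}
If a sum of two nonzero elements of $H$ is at most $F$, then both summands lie in $[e,e+M]$ and the sum lies in $[F-M,F]$. Hence closure under addition is a condition on $\pi$ alone. The $w=e+q-2M-1$ integers strictly between $e+M$ and $F-M$ can be put into $H$ or left out at will.

Record these choices by a word $a_1\cdots a_w$, where $a_i=2$ if $M+i\in\Omega$ and $a_i=1$ otherwise. Counting gaps gives $g=c+\sum a_i$, with a constant $c$ depending only on $M$ and $\pi$. So for large $g$, the semigroups of genus $g$ with a given pattern $\pi$ that occurs correspond bijectively to the words in the letters $1,2$ with sum $m=g-c$.

The number $\phi_m$ of such words is a Fibonacci number. It satisfies $\varphi^{m-1}\le\phi_m\le\varphi^m$, and $\phi_m\varphi^{-m}$ converges. By Fact \ref{known}(i), the proportion of semigroups with pattern $\pi$ has a positive limit.

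\emph{Step 2: the distribution for a given pattern.}
Choose a word with sum $m$ uniformly at random. It begins with a given word of sum $b\le m$ with probability $\phi_{m-b}/\phi_m$. This is at most $\varphi^{1-b}$, and it tends to $\varphi^{-b}$ as $g\to\infty$. Now $\varphi^{-b}$ is the probability of the same beginning for independent letters which equal $1$ and $2$ with probabilities $\varphi^{-1}$ and $\varphi^{-2}$. Thus the distribution of any fixed number of initial letters converges. Moreover, an event specified by the first $l$ letters has at most $\varphi$ times the probability that it has for independent letters.

Let $y\in E$. As $0\in\Omega$, we have $y\notin\Omega$. Hence either $y=F$ or $y\le F-e=2M+1+w$.

If some $a_i$ equals $2$, then $x=M+i$ lies in $\Omega$ and $0<x<e$. So $F-x\in\Omega$, and $F\notin E$. Therefore $F\in E$ has probability at most $1/\phi_m$.

If $y=2M+1+l$ with $0\le l\le w$, then $y\in E$ forces
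\begin{equation}\label{pairs}
(a_i,a_{l+1-i})\ne(2,2)\qquad\text{for }1\le i\le l/2 .
\end{equation}
These pairs of positions are disjoint. With $\theta=1-\varphi^{-4}$, we obtain
\begin{equation}\label{tail}
\operatorname{Prob}\bigl(E\not\subseteq[0,2M+L]\bigr)\le\frac1{\phi_m}+\varphi\sum_{l\ge L}\theta^{\lfloor l/2\rfloor}.
\end{equation}
Outside this event, Lemma \ref{excess} shows that $\varepsilon(H)$ is a fixed function of the first $M+L$ letters. Let $g\to\infty$ and then $L\to\infty$. It follows that, for the pattern $\pi$, the distribution of $\varepsilon(H)$ converges to a probability distribution on $\NN_0$.

By Fact \ref{known}(ii), when $M$ is large the finitely many patterns account for all but an arbitrarily small proportion of the semigroups of genus $g$. Steps 1 and 2 therefore show that the limits $\gamma_j$ exist and have sum $1$.

\emph{Step 3: the bounds on $\gamma_0$.}
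Take $M=1$. For the pattern $(-1,\{0\},\{1\})$ we have $1\notin\Omega$, so $1\in E$ and $\varepsilon(H)>0$. Hence $\gamma_0<1$.

Now take the pattern $(-1,\{0\},\emptyset)$, and condition on $a_1=\dots=a_L=2$ for some $L\ge1$. For fixed $L$ these semigroups have positive limiting proportion. They satisfy $[0,L+1]\subseteq\Omega$ and $F\notin E$. So every element of $E$ has the form $3+l$ with $2L\le l\le w$.

The letters after $a_L$ form a uniformly random word with sum $m-2L$. Each pair in \eqref{pairs} involves at least one of these letters. As in \eqref{tail}, the conditional probability that $E\ne\emptyset$ is therefore at most $\varphi\sum_{l\ge2L}\theta^{\lfloor l/2\rfloor}$. This is less than $1/2$ for large $L$, and hence $\gamma_0>0$.
\end{proof}

\end{document}
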